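\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\bu{{\bf u}}
\def\bk{{\bf k}}
\def\bw{{\bf w}}
\def\bB{{\bf B}}
\def\bV{{\bf V}}
\def\bW{{\bf W}}
\def\bZ{{\bf Z}}
\def\ee{\varepsilon}
\def\re{{\rm e}}
\def\sT{{\sf T}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\sgn{\mathop{\rm sgn}}
\def\Law{\mathop{\rm Law}}
\newcommand{\TV}[1]{\left\| #1 \right\|_{\rm TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Positive Occupation Time of a General Filippov System with Noise
and Uniform Asymptotics for Sliding Motion.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simpson and Kuske found the density of the positive occupation time of one-dimensional
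Brownian motion with two-valued drift.
We prove that the same density, with two explicit effective parameters, describes the occupation time
of a nonlinear $N$-dimensional Filippov system with noise of amplitude $\sqrt{\ee}$.
The error in total variation is at most $C\sqrt{\ee t}$ for all $0<t\le T$,
and this is optimal in both $\ee$ and $t$.
The noise may be correlated, state-dependent and degenerate,
and the switching manifold may be attracting, repelling or crossed.
For sliding motion with invertible additive noise we obtain a single formula, with the same error,
for the joint density of the state and the occupation time.
\end{abstract}

\section{Introduction}
\label{sec:INTRO}

A Filippov system is a differential equation whose right-hand side jumps across a hypersurface,
called the switching manifold \cite{Fi88,DiBu08}.
Where the flow pushes into the manifold from either side, orbits slide along it.
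This is the standard description of sticking under dry friction and of rapid switching in relay control.
Noise replaces a sliding orbit by a path that crosses the manifold infinitely often,
and the progress of this path depends on how its time is shared between the two sides.

The simplest model of this sharing is Brownian motion with two-valued drift,
\begin{equation}
dx = \left\{ \begin{array}{lc} a_L \;, & x<0 \\ -a_R \;, & x \ge 0 \end{array} \right\} dt
+ \sqrt{\ee}\,dW \;, \qquad x(0)=0 \;,
\label{eq:two}
\end{equation}
with positive occupation time $\tau(t) = \int_0^t \chi_{[0,\infty)}(x(s))\,ds$.
For $\ee=1$, Simpson and Kuske \cite[Theorem 1]{SiKu14} gave an explicit formula for the
probability density function (PDF) of $\tau(t)$, which we denote by $p(\tau;t;a_L,a_R)$.
It is a marginal of the joint PDF of $(x(t),\tau(t))$,
\begin{equation}
f(x,\tau;t;a_L,a_R) = 2\re^{-2a_R x^+ - 2a_L x^-}
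\int_0^\infty h(\tau;b+x^+,a_R)\, h(t-\tau;b+x^-,a_L)\,db \;,
\label{eq:f}
\end{equation}
where $0<\tau<t$, $x^\pm=\max(\pm x,0)$ and $h(s;b,a) = b(2\pi s^3)^{-1/2}\re^{-(b-as)^2/2s}$.
Formula (\ref{eq:f}) follows from the trivariate density of Karatzas and Shreve \cite{KaSh84}
and Girsanov's theorem. It is contained in the results of Gairat and Shcherbakov \cite{GaSh17,GaSh22},
who also allow skewness at the origin.
Other exact one-dimensional results are given in \cite{ApBo11,WaYa05}.

Less is known in higher dimensions.
In \cite{SiKu14}, $p$ is applied to $N$-dimensional sliding motion by freezing the coefficients
and assuming that the normal and tangential noise are independent.
This is restricted to short times.
Longer times are treated separately, by formal expansion and averaging \cite{SiKu14,SiKu15},
and neither approximation comes with an error bound.
The zero-noise limit is identified rigorously in \cite{BuOu09,PiPr15,KuPi20}.
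For Brownian motion near a hypersurface of a Riemannian manifold, Hsu and Ouyang \cite{HsOu20}
found a deviation of order $\sqrt{t}$ from the arc-sine law as $t\to0$.
Local limit theorems for other classes of slow-fast systems appear in \cite{DeLi18,KoYa23}.

Here we show that $p$ governs the general system on short and long time scales alike.
Let $x\in\RR$ and $\by\in\RR^{N-1}$, and consider any weak solution of
\begin{equation}
\begin{bmatrix} dx \\ d\by \end{bmatrix} =
\begin{bmatrix} \phi^{(J)}(x,\by) \\ \psi^{(J)}(x,\by) \end{bmatrix} dt
+ \sqrt{\ee}\,D(x,\by)\,d\bW \;, \qquad x(0)=0 \;,\quad \by(0)=\by_0 \;,
\label{eq:sde}
\end{equation}
where $J=L$ for $x<0$ and $J=R$ for $x\ge0$.
The functions $\phi^{(J)}$ and $\psi^{(J)}$ are $C^2$ on $\RR^N$,
and the $N\times N$ matrix $D$ is $C^\infty$ and may be singular.
We append the occupation time to the tangential variables by writing $\bz=(\tau,\by)$.
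On $x=0$ we define
\begin{gather*}
a_L=\phi^{(L)} , \quad a_R=-\phi^{(R)} , \quad
b_L=(0,\psi^{(L)}) \;, \quad b_R=(1,\psi^{(R)}) \;, \quad \alpha=(DD^\sT)_{11} \;, \\
\Omega=\frac{a_Lb_R+a_Rb_L}{a_L+a_R} \;, \qquad r=\frac{b_L-b_R}{a_L+a_R} \;, \qquad
M=\left(I-(r+e_1)e_1^\sT\right)D \;,
\end{gather*}
where the second line is used only when $a_L,a_R>0$.
The sliding solution $\bz_S=(\tau_S,\by_S)$ and its covariance matrix $\Theta$ are given by
\begin{equation}
\dot{\bz}_S=\Omega(\bz_S) \;, \qquad
\dot\Theta=A\Theta+\Theta A^\sT+MM^\sT , \qquad \bz_S(0)=(0,\by_0) \;,\quad \Theta(0)=0 \;,
\label{eq:Theta}
\end{equation}
with the Jacobian $A=\nabla\Omega$ and $M$ evaluated at $\bz_S$.
We fix $T>0$ and assume one of the following.
\begin{itemize}
\item[(S)] {\em Sliding.} The solution $\bz_S$ exists on $[0,T]$, and $a_L,a_R,\alpha>0$ along it.
In this case we let
\begin{equation}
\bar a_L=\frac{\tau_S(t)}{\sqrt{t\,\Theta_{11}(t)}} \;, \qquad
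\bar a_R=\frac{t-\tau_S(t)}{\sqrt{t\,\Theta_{11}(t)}} \;.
\label{eq:abar}
\end{equation}
\item[(E)] {\em Escape by crossing or repulsion.} At the initial point $\alpha>0$, $a_La_R\ne0$ and $\min(a_L,a_R)<0$.
For each $J$ with $a_J<0$, the orbit of $(\phi^{(J)},\psi^{(J)})$ from this point exists on $[0,T]$
and avoids $x=0$ during $(0,T]$.
In this case we let $\bar a_J=a_J/\sqrt{\alpha}$, evaluated at the initial point.
\end{itemize}
If $\alpha a_La_R\neq0$ at the initial point, then one of these holds for every $T$ before the first
tangency, return to the manifold, loss of transverse noise or blow-up.

\begin{theorem}
\label{th:main}
Suppose (S) or (E) holds. There exist $C,\ee_0>0$ such that for all $0<\ee\le\ee_0$ and all $0<t\le T$,
the positive occupation time of (\ref{eq:sde}) satisfies
\begin{equation}
\TV{\Law(\tau(t)) - p\left(\,\cdot\,;t;\frac{\bar a_L}{\sqrt\ee},\frac{\bar a_R}{\sqrt\ee}\right)}
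\le C\sqrt{\ee t} \;.
\label{eq:main}
\end{equation}
In case (E) the left-hand side is also at most $C\ee$.
There is a system satisfying (S) for which it is at least $c\sqrt{\ee t}$, with $c>0$, for all such $\ee$ and $t$.
\end{theorem}

Throughout, densities are identified with measures, and $\TV{\cdot}$ is the total variation norm,
which for a density is the $L^1$ norm.
For (\ref{eq:two}) we have $\bar a_J=a_J$ and the left-hand side of (\ref{eq:main}) is zero.

The upper bounds are proved in \S\ref{sec:PROOF} and the lower bound in \S\ref{sec:BEH}.
In \S\ref{sec:SLIDE} we turn to the transitional PDF of sliding motion.
We justify the small-noise formula of \cite{SiKu14} in total variation,
and then give a formula that is valid for all $t\in(0,T]$.
Section \ref{sec:CONC} describes what remains open, and the more technical estimates are in two appendices.

\section{Proof of Theorem \ref{th:main}}
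\label{sec:PROOF}

We write $C$ and $c$ for positive constants that do not depend on $\ee$ or $t$, and let
\[
n=t/\ee \;, \qquad \delta=\sqrt{\ee t}=\ee\sqrt n \;, \qquad \delta_*=\delta+\re^{-cn} \;.
\]
We let $n_0$ be a large constant. If $n\ge n_0$, then $\ee\le T/n_0$ is small and $\ee\le\delta\le t$.
For a random variable, $X=O(\eta)$ means $\|X\|_m=(\EE|X|^m)^{1/m}\le C_m\eta$ for every finite $m$.
The constant $c$ in $\delta_*$ may depend on $m$.

\subsection{A change of coordinates}
\label{sub:COORD}

Let $\mathcal K$ be the sliding orbit in case (S), and the initial point in case (E).
Since $\alpha>0$ on $\mathcal K$, the equation $|D^\sT\nabla\tilde x|=1$,
with $\tilde x=0$ and $\partial_x\tilde x>0$ on $x=0$, is non-characteristic
and has a smooth solution near $\mathcal K$.
Let $\tilde\by$ equal $\by$ on $x=0$ and be constant along the transverse vector field $DD^\sT\nabla\tilde x$.
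Then $(\tilde x,\tilde\by)$ are coordinates near $\mathcal K$, and $\tilde x$ has the sign of $x$.
Moreover $d\langle\tilde x\rangle=\ee\,ds$ and $d\langle\tilde x,\tilde\by\rangle=0$.
Dropping tildes, It\^o's formula shows that near $\mathcal K$ the generator is that of
\begin{equation}
dx=\phi(x,\bz)\,ds+\sqrt\ee\,dW \;, \qquad
d\bz=\psi(x,\bz)\,ds+\sqrt\ee\,\sigma(x,\bz)\,d\bB \;,
\label{eq:normal}
\end{equation}
where $W$ and $\bB$ are independent Brownian motions.
Here $\phi=\phi^{(J)}+\ee\phi_1$ and $\psi=\psi^{(J)}+\ee\psi_1$, where $\psi^{(J)}$ now includes the $\tau$-component,
and $\phi_1$, $\psi_1$ and $\sigma$ are smooth across $x=0$. The first row of $\sigma$ is zero.

We define $a_J$, $b_J$ and $r$ from the new $\phi^{(J)}$ and $\psi^{(J)}$.
This divides $a_J$ by $\sqrt\alpha$.
The vector $\Omega$ and the columns of $M$ are the projections of the drift and the noise vectors onto $x=0$
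along the jump in the drift.
As the change of coordinates fixes $x=0$ pointwise, it leaves $\bz_S$, $\Theta$ and $\bar a_J$ unchanged.
We may now take $M=[\,-r\,|\,\sigma\,]$.

We modify the coefficients outside a neighbourhood of $\mathcal K$ so that they are bounded with two bounded derivatives.
In case (S) we also arrange that $\phi^{(L)}\ge2a_0$ and $\phi^{(R)}\le-2a_0$ everywhere, for some $a_0>0$.
The modified system has a weak solution that is unique in law.
Indeed, once $\phi$ is removed by Girsanov's theorem, $x$ is a Brownian motion,
and the equation for $\bz$ has Lipschitz coefficients given $x$.
Hence the original and modified systems agree in law until they leave the neighbourhood.

We will see that an exit has probability at most $C\delta^2$ in case (S).
For $n\le n_0$ this holds in both cases, as the maximal displacement is $O(t+\delta)=O(\delta)$.
For $n\ge n_0$ it follows from (\ref{eq:sup}) below.
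We therefore work with the modified system until \S\ref{sub:ESC}.

In case (S), let $\Phi(t,s)$ be the fundamental matrix of $A$, so that
\[
\Theta(t)=\int_0^t\Phi(t,s)M(s)M(s)^\sT\Phi(t,s)^\sT ds \;.
\]
The $(1,1)$ entry of the integrand equals $(a_L+a_R)^{-2}$ at $s=t$, so $\Theta_{11}(t)>0$.
By (\ref{eq:Theta}), $\Theta(t)/t$ and $\tau_S(t)/t$ are affine in $t$ up to $O(t^2)$,
and $\Theta(t)/t\to M(0)M(0)^\sT$ as $t\to0$.
Thus $\Theta_{11}(t)\ge ct$ on $(0,T]$, the $\bar a_J$ lie in a compact subset of $(0,\infty)$, and
\begin{equation}
\bar a_J=a_J(\by_0)+a_J't+O(t^2)
\label{eq:abarTaylor}
\end{equation}
for some constants $a_J'$.
For given $t$, we let $\bar x$ and $\bar\tau$ denote the solution and the occupation time of (\ref{eq:two})
with parameters $\bar a_J$. The density in (\ref{eq:main}) is that of $\bar\tau(t)$.

\subsection{Short times}

Suppose a bounded adapted drift $\gamma$ is added to an equation with noise $\sqrt\ee\,dW$,
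changing the law from $\PP^0$ to $\PP$. By Girsanov's theorem $d\PP=\re^\ell d\PP^0$, where
$\ell=\ee^{-1/2}\int\gamma\,dW-\frac1{2\ee}\int\gamma^2ds$.
Let $H^2=\EE^0(\re^{\ell/2}-1)^2$ be the squared Hellinger distance.
From $\EE^0\re^\ell=1$ and $\re^y\ge1+y$ we obtain
\begin{equation}
H^2\le-\EE^0\ell=\EE^0\left|\re^\ell-1-\ell\right|=\frac1{2\ee}\,\EE^0\!\int\gamma^2ds \;.
\label{eq:Girs}
\end{equation}
By the Cauchy--Schwarz inequality, for any $F$,
\begin{equation}
\TV{F\,(\PP-\PP^0)}\le H\left(\|F\|_{L^2(\PP)}+\|F\|_{L^2(\PP^0)}\right) .
\label{eq:Hell}
\end{equation}

We call a family of signed measures $\nu_{\ee,n}$ {\em regular}, with leading term $\nu^0_n$, if
\[
\TV{\nu_{\ee,n}-\nu_n^0-\ee\nu_n^1}\le C\ee^2n^3 \qquad (n\ge n_0,\ \ee\le n^{-3}) \;,
\]
where $\nu_n^0$ and $\nu_n^1$ do not depend on $\ee$, and $\TV{\nu_n^1}\le Cn^{3/2}$.

\begin{lemma}
\label{le:short}
Let $\PP$ be the law of (\ref{eq:normal}) on $[0,t]$, and let $\PP^0$ be the law when $\phi$ is replaced by the
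two-valued drift with parameters $a_J(\by_0)$.
Then $H\le C(1+n)\delta$.
The laws of $(x(t),\tau(t))/\ee$ form a regular family whose leading term is the law under $\PP^0$.
Both statements also hold with $\bar x$ in place of $x$.
\end{lemma}

\begin{proof}
Under $\PP^0$, $x(s)$ and $\bz(s)-\bz(0)$ are $O(t+\ee)$. So is $\gamma$, and (\ref{eq:Girs}) gives the bound on $H$.

Now let $n\ge1$. Let $\bz^0$ solve the equation for $\bz$ with $\psi_1$ omitted and with $\psi^{(J)}$ and $\sigma$
frozen at the initial point. Then $\bz-\bz^0=O(t^2)$. Hence $\gamma=\gamma^0+O(t^2)$, where
\[
\gamma^0=\partial_x\phi^{(J)}x+\nabla_\bz\phi^{(J)}\cdot(\bz^0-\bz(0))+\ee\phi_1=O(t) \;,
\]
with coefficients evaluated at the initial point.
Therefore $\ell=\ee\ell_1+O(t^3/\ee)$, where $\ell_1=\ee^{-3/2}\int_0^t\gamma^0dW=O(n^{3/2})$.
Since $t^3/\ee=\ee^2n^3$, (\ref{eq:Girs}) gives $\EE^0|\re^\ell-1-\ee\ell_1|\le C\ee^2n^3$.
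By Brownian scaling, the joint law of $(x(t),\tau(t))/\ee$ and $\ell_1$ under $\PP^0$ depends only on $n$.
This proves regularity. For $\bar x$, the required expansion of $\gamma$ is (\ref{eq:abarTaylor}) in case (S),
and $\gamma=0$ in case (E).
\end{proof}

In particular (\ref{eq:main}) holds for $n\le n_0$.

\subsection{Long times}
\label{sub:LONG}

Here we assume (S). Let $P$ be a $d\times N$ matrix, and let $g$ be the Gaussian density on $\RR^d$
with mean $P\bz_S(t)$ and covariance $\ee P\Theta(t)P^\sT$.
With $a_L$, $a_R$ and $\bw=Pr$ evaluated at $\bz_S(t)$, define
\begin{align}
\mu(x)&=\frac{2a_La_R}{\ee(a_L+a_R)}\,\re^{-2(a_Rx^++a_Lx^-)/\ee} \;, \label{eq:mu} \\
Q_P(x,\zeta)&=\mu(x)\,(\mathcal Dg)(\zeta+x\bw) \;, \qquad
\mathcal D=\Big(1-\frac\ee{a_R}\,\bw\cdot\nabla\Big)\Big(1+\frac\ee{a_L}\,\bw\cdot\nabla\Big) \;. \label{eq:Q}
\end{align}
The function $\mu$ is the stationary density of (\ref{eq:two}). It is also the density of
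\begin{equation}
\frac{\ee}{2}\left(\frac{E_1}{a_R}-\frac{E_2}{a_L}\right) ,
\label{eq:exp}
\end{equation}
where $E_1$ and $E_2$ are independent standard exponential variables.

\begin{theorem}
\label{th:long}
Fix $P$ and $\lambda>0$. If $\ee\le t\le T$ and $P\Theta(t)P^\sT\ge\lambda tI$, then (\ref{eq:normal}) satisfies
\[
\TV{\Law(x(t),P\bz(t))-Q_P}\le C\left(\sqrt{\ee t}+\re^{-ct/\ee}\right) .
\]
The constants depend only on $P$, $\lambda$, $T$, $a_0$ and the $C^2$ bounds on the coefficients.
\end{theorem}

We need two lemmas, proved in Appendix \ref{sec:LEMMAS}.
The first says that $x$ forgets its past on the time scale $\ee$.

\begin{lemma}
\label{le:fast}
For $s\ge s_0$, let $x$ and $x'$ solve the differential equation in (\ref{eq:two}) with the same $W$, and with bounded adapted
parameters $a_J(s)\ge a_0$ and $a_J'(s)\ge a_0$ respectively. Let $e=\max_J|a_J-a_J'|$.
If $\EE\,\re^{a_0|x|/\ee}$ and $\EE\,\re^{a_0|x'|/\ee}$ are bounded at time $s_0$, then they are bounded uniformly in $s \ge s_0$.
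In particular $x(s)=O(\ee)$. Moreover, for every even $m$,
\[
\|x(s)-x'(s)\|_m\le C\ee\Big(\re^{-c(s-s_0)/\ee}+\sup_{s_0\le u\le s}\re^{-c(s-u)/\ee}\|e(u)\|_{2m}\Big) \;,
\]
and the first term may be omitted if $x(s_0)=x'(s_0)$.
\end{lemma}

The second converts moment bounds into total variation bounds without loss of rate.

\begin{lemma}
\label{le:TV}
Let $\xi$ be a standard Gaussian vector in $\RR^d$, and let $\omega$ be an independent random element of a Polish space.
Suppose $R=R(\xi,\omega)\in\RR^d$ satisfies $\|R\|_{2d}\le\eta$, and
$\|R(\xi+\theta,\omega)-R(\xi,\omega)\|_{2d}\le\eta|\theta|$ for all $|\theta|\le1$. Then
$\TV{\Law(\xi+R,\omega)-\Law(\xi,\omega)}\le C_d\,\eta$.
\end{lemma}

The proof of Theorem \ref{th:long} borrows three devices.
These are coupling by change of measure \cite{ArTh06},
conditioning on all but finitely many Gaussian coordinates \cite{DaLi98},
and the forward-backward decomposition of a reversible diffusion \cite{LyZh88}.

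\begin{proof}[Proof of Theorem \ref{th:long}]
Since $\TV{Q_P}\le C$, we may assume $n\ge n_0$.
A subscript $S$ denotes evaluation at $(0,\bz_S(s))$.
Let $\bV=(W,\bB)$, and let $\bZ$ solve $d\bZ=A\bZ\,ds+M\,d\bV$ with $\bZ(0)=0$.
Then $P\bZ(t)=\int_0^t\Lambda\,d\bV$, where $\Lambda(s)=P\Phi(t,s)M(s)$.
As $\Lambda$ is bounded, there is a constant $\rho\in(0,1)$ such that, with $t_1=(1-\rho)t$,
\[
\Sigma=\int_0^{t_1}\Lambda\Lambda^\sT ds\ge\tfrac12\lambda tI \;.
\]
Let $t_2=t-\ee$, so that $t_2-t_1\ge\rho t/2$. Let
\[
G(s)=\Lambda(s)^\sT\Sigma^{-1/2}\chi_{[0,t_1]}(s) \;, \qquad \xi=\int_0^tG^\sT d\bV \;.
\]
Then $\xi$ is standard Gaussian, $|G|\le Ct^{-1/2}$, and
\begin{equation}
P\bZ(t)=\Sigma^{1/2}\xi+\int_{t_1}^t\Lambda\,d\bV \;.
\label{eq:split}
\end{equation}

\medskip\noindent{\em Step 1: a steered system.}
Let $\phi^*$ be the two-valued drift with parameters $a_J(\bz_S(t))$.
On $[t_1,t]$ let $dx^*=\phi^*(x^*)\,ds+\sqrt\ee\,dW$,
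where $x^*(t_1)$ has density $\mu$ and is independent of $\bV$.
Let
\[
e(s)=\max_J\left|\phi^{(J)}(x,\bz)+\ee\phi_1(x,\bz)-\phi^{(J)}(0,\bz_S(t))\right| ,
\]
and let $K>0$ be a constant upper bound for $e$.
In (\ref{eq:normal}) we replace $\phi$ by $\phi-v$, where
\[
v=2\sgn(x-x^*)\min\Big(K,\frac{|x-x^*|}{t-s}\Big)\chi_{[t_2,t)}(s) \;.
\]

To construct a weak solution, start from a solution of (\ref{eq:normal}), and solve the equation for $x^*$ with drift $\phi^*+v$.
This drift is bounded and non-increasing in $x^*$, so path by path there is a unique forward Filippov solution.
That solution is adapted, and it spends no time at $0$ by the occupation times formula.
Girsanov's theorem now subtracts $v$ from both drifts.
By (\ref{eq:Girs}) and (\ref{eq:Hell}), steering changes the law of $(x,\bz)$ in total variation by at most
\begin{equation}
C\Big(\ee^{-1}\,\EE\int_{t_2}^tv^2ds\Big)^{1/2} ,
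\label{eq:cost}
\end{equation}
where the expectation refers to the steered system.
Pathwise uniqueness is shown in Appendix \ref{sec:SHIFT}.
By the Yamada--Watanabe theorem the steered solution, which we now denote by $(x,\bz)$, is a function of $x^*(t_1)$ and $\bV$.

\medskip\noindent{\em Step 2: moment bounds.}
Lemma \ref{le:fast} gives $x(s)=O(\ee)$ for $s\le t_2$.
Also $\sup_{[0,t_2]}|x|\le2\sqrt\ee\sup_{[0,t]}|W|=O(\delta)$, because the drift points toward $0$.
Both orders persist on $[t_2,t]$, since this interval has length $\ee$ and the drift is bounded.

The identities $b_L-ra_L=b_R+ra_R=\Omega$ allow us to write
\begin{equation}
\psi=\Omega(\bz)+r(\bz)\phi+\Gamma(x,\bz) \;, \qquad
|\Gamma|+|\nabla_\bz\Gamma|\le C(|x|+\ee) \;, \quad |\partial_x\Gamma|\le C \;,
\label{eq:Gamma}
\end{equation}
with $\Gamma$ continuous across $x=0$.
We substitute $\phi\,ds=dx+v\,ds-\sqrt\ee\,dW$ and integrate by parts, using $\langle x,\bz\rangle=0$.
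For $\bu=\bz-\bz_S$ this gives
\begin{equation}
\bu(s)-r(\bz)x(s)=\int_0^s\big(\Omega(\bz)-\Omega_S+\Gamma+rv\big)\,du-\int_0^sx\,d[r(\bz)]
+\sqrt\ee\int_0^s(\sigma\,d\bB-r\,dW) \;.
\label{eq:u}
\end{equation}
Here $\int|\Gamma|$ and $\sup|\int x\,d[r(\bz)]|$ are $O(\ee t)$, and $\int|v|\le2K\ee$.
The Burkholder--Davis--Gundy and Gronwall inequalities yield
\begin{equation}
\sup_{[0,t]}\big(|x|+|\bu|\big)=O(\delta) \;.
\label{eq:sup}
\end{equation}
The same proof applies with $v=0$, as needed in \S\ref{sub:COORD}.

\medskip\noindent{\em Step 3: the cost of steering.}
By (\ref{eq:sup}), $e(s)=O(\delta+t-s)$.
Lemma \ref{le:fast} on $[t_1,t_2]$ therefore gives $x(t_2)-x^*(t_2)=O(\ee\delta_*)$.
On $[t_2,t)$ we have $\frac d{ds}|x-x^*|\le e-|v|$, as $\phi^*$ is non-increasing. In particular
\begin{equation}
x(t)-x^*(t)=O(\ee\delta_*) \;.
\label{eq:close}
\end{equation}
The ratio $\varrho=|x-x^*|/(t-s)$ satisfies $\varrho(t_2)=O(\delta_*)$ and
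\[
(t-s)\dot\varrho\le e+\varrho-2\min(K,\varrho) \;.
\]
Suppose $\varrho(t_2)\le K$. Gronwall's inequality for $(\varrho-K)^+$ shows that $\varrho\le K$ throughout, so $x(t)=x^*(t)$.
Also $(t-s)\dot\varrho\le e-\varrho$, so $|v(s)|/2=\varrho(s)$ is at most an average, with deterministic weights,
of $\varrho(t_2)$ and the values of $e$ on $[t_2,s]$.
If instead $\varrho(t_2)>K$, then $|v|\le2\varrho(t_2)$. Hence
\begin{equation}
v(s)=O(\delta_*) \;, \qquad \PP\big(x(t)\ne x^*(t)\big)\le C\delta_* \;,
\label{eq:v}
\end{equation}
and (\ref{eq:cost}) is at most $C\delta_*$.
It remains to approximate the law of $(x^*(t),P\bz(t))$.

\medskip\noindent{\em Step 4: linearization.}
Let $\cE=\bu-r_Sx-\sqrt\ee\,\bZ$.
In (\ref{eq:u}) we replace $r$ and $\sigma$ by $r_S$ and $\sigma_S$ on the left and in the last integral,
and replace $\Omega(\bz)-\Omega_S$ by $A\bu$.
By (\ref{eq:sup}) the errors are $O(\delta^2)$.
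We also have $\int|x|=O(\ee t)=O(\delta^2)$ and $\int|v|=O(\ee\delta_*)$.
Thus $\cE(s)=\int_0^sA\cE\,du+O(\delta\delta_*)$, and so $\cE(t)=O(\delta\delta_*)$.

Let $\omega$ consist of $x^*(t_1)$ and the path $\bV-\int_0^\cdot G\xi\,ds$.
Then $\omega$ is independent of $\xi$, and it determines $x^*$ and $\int_{t_1}^t\Lambda\,d\bV$.
Let $\Delta$ denote the change in a quantity when $\xi$ is replaced by $\xi+\theta$ with $\omega$ fixed, where $|\theta|\le1$.
In Appendix \ref{sec:SHIFT} we prove that
\begin{equation}
\Delta x(t)=O(\ee\delta_*|\theta|) \;, \qquad \Delta\cE(t)=O(\delta\delta_*|\theta|) \;.
\label{eq:shift}
\end{equation}
Together with (\ref{eq:close}), this shows that
$R=(\ee\Sigma)^{-1/2}P\big(\cE+r_S(x-x^*)\big)(t)$
satisfies the hypotheses of Lemma \ref{le:TV} with $\eta=C\delta_*$. By (\ref{eq:split}),
\[
P\bz(t)=P\bz_S(t)+\bw x^*(t)+(\ee\Sigma)^{1/2}(\xi+R)+\sqrt\ee\int_{t_1}^t\Lambda\,d\bV \;.
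\]
At a cost of $C\delta_*$ we may therefore replace $(x^*(t),P\bz(t))$ by
\begin{equation}
\big(x^*(t),\ Z+\bw x^*(t)\big) \;, \qquad Z=P\bz_S(t)+\sqrt\ee\,P\bZ(t) \;.
\label{eq:model}
\end{equation}
The vector $Z$ has density $g$, but it is correlated with $x^*(t)$.

\medskip\noindent{\em Step 5: time reversal.}
A stationary one-dimensional diffusion is reversible, so $\hat x(u)=x^*(t-u)$ has the law of $x^*(t_1+u)$.
Hence $d\hat x=\phi^*(\hat x)\,du+\sqrt\ee\,d\hat W$ for a Brownian motion $\hat W$ independent of $\hat x(0)=x^*(t)$.
Let $l$ be the first column of $\Lambda$. It has a bounded derivative, and $l(t)=-\bw$.
Eliminating $\phi^*$ between the forward and backward equations gives
\[
\sqrt\ee\int_{t_1}^tl\,dW=\sqrt\ee\int_0^{t-t_1}l(t-u)\,d\hat W(u)
-2\bw x^*(t)-2l(t_1)x^*(t_1)-2\int_{t_1}^t\dot l\,x^*ds \;.
\]
The last term is $O(\ee t)$.
By Lemma \ref{le:fast}, $x^*(t_1)=\hat x(t-t_1)$ is within $O(\ee\re^{-cn})$ of the solution
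that is driven by $\hat W$ and starts from $0$. Consequently
\[
Z=(\ee\Sigma)^{1/2}\xi+U-2\bw x^*(t)+U' \;, \qquad U'=O(\delta\delta_*) \;,
\]
where $U$ is a function of $\hat W$ and the increments of $\bB$ after $t_1$.
Thus $U$ is independent of $x^*(t)$, and $\xi$ is independent of $(U,U',x^*(t))$.

The derivatives of order $j$ of the density of $(\ee\Sigma)^{1/2}\xi$ have $L^1$ norm at most $C\delta^{-j}$.
Let $g_0$ be the density of $(\ee\Sigma)^{1/2}\xi+U$.
Conditioning on $(U,U',x^*(t))$ and discarding $U'$ gives two conclusions.
First, the law of (\ref{eq:model}) is within $C\delta_*$ of $\mu(x)g_0(\zeta+x\bw)$.
Second, the function $g_1(\zeta)=\EE\,g_0(\zeta+2\bw x^*(t))$ satisfies
\[
\|\nabla^j(g_1-g)\|_{L^1}\le C\delta^{-j}\delta_* \qquad (j=0,1,2) \;.
\]
By (\ref{eq:exp}) and two integrations by parts, $\mathcal Dg_1=g_0$.
Since $\ee\le\delta$, we conclude that $\|g_0-\mathcal Dg\|_{L^1}\le C\delta_*$. This proves the theorem.
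\end{proof}

\subsection{Matching the two estimates}
\label{sub:MATCH}

Assume (S) and $n\ge n_0$.
We apply Theorem \ref{th:long} with $P=e_1^\sT$, both to (\ref{eq:normal}) and to $\bar x$.
The parameters (\ref{eq:abar}) satisfy
\[
\frac{\bar a_Lt}{\bar a_L+\bar a_R}=\tau_S(t) \;, \qquad \frac t{(\bar a_L+\bar a_R)^2}=\Theta_{11}(t) \;,
\]
so the two systems have the same Gaussian $g$.
Here $\bw=-1/(a_L+a_R)$.
By (\ref{eq:exp}), for fixed $g$ the marginal $\int Q_P\,dx$ is an $L^1$-valued function of $(a_L,a_R)$
with Lipschitz constant $C\ee/\delta$.
Since $\bar a_J-a_J(\bz_S(t))=O(t)$ and $\ee t/\delta=\delta$, we obtain
\begin{equation}
\TV{\Law(\tau(t))-\Law(\bar\tau(t))}\le C\left(\ee\sqrt n+\re^{-cn}\right) .
\label{eq:almost}
\end{equation}
The exponential term can be removed by using the same bound at a larger noise amplitude.

\begin{lemma}
\label{le:match}
Suppose $\nu_{\ee,n}$ is regular with leading term zero, and $\TV{\nu_{\ee,n}}\le C(\ee\sqrt n+\re^{-cn})$
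whenever $n\ge n_0$ and $\ee n\le T$. Then $\TV{\nu_{\ee,n}}\le C\ee\sqrt n$ in the same range.
\end{lemma}

\begin{proof}
If $\ee\ge n^{-3}$, then $\re^{-cn}\le C\ee$ and the claim holds.
In particular it holds at $\ee'=n^{-3}$, where $\ee'n\le n_0^{-2}\le T$.
Regularity at $\ee'$ gives $\TV{\nu_n^1}\le C\sqrt n+C\ee'n^3\le C\sqrt n$.
For $\ee<n^{-3}$, regularity then gives $\TV{\nu_{\ee,n}}\le C\ee\sqrt n+C\ee$.
\end{proof}

By Lemma \ref{le:short} and (\ref{eq:almost}), this applies to $\Law(\tau(t)/\ee)-\Law(\bar\tau(t)/\ee)$.
This proves (\ref{eq:main}) in case (S).

\subsection{Crossing and repulsion}
\label{sub:ESC}

Assume (E). It suffices to prove the bound $C\ee$ for $t\ge\ee$.
Now $\bar x$ has the law of $x$ under $\PP^0$.
Let $a_1=\min_J|a_J(\by_0)|$, and call the side $J$ escaping if $a_J(\by_0)<0$.
Let $X=|x|$ if both sides are escaping. Otherwise let $X=\pm x$, with $X>0$ on the escaping side.
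Under $\PP^0$ we have $X(s)\ge a_1s+\sqrt\ee\,\tilde W(s)$ for a Brownian motion $\tilde W$,
by Tanaka's formula in the first case. Thus
\begin{equation}
\PP^0\big(X(s)\le a_1s/2\ \text{for some}\ s\ge j\ee\big)\le C\re^{-cj} \;.
\label{eq:escape}
\end{equation}

Let $j_0=\lceil C_0\log(1/\ee)\rceil$ with $C_0$ large.
Put $s_j=\min(j\ee,t)$ and $\tau_j=\tau(s_j)+(t-s_j)\chi_{[0,\infty)}(x(s_j))$, so that $\tau_0=t$.
For $|F|\le1$, the difference $F(\tau_{j+1})-F(\tau_j)$ depends only on the path up to time $(j+1)\ee$.
It vanishes outside the event $\mathcal Z_j$ that $x$ has a zero in $[j\ee,(j+1)\ee]$.
By Lemma \ref{le:short}, the Hellinger distance up to this time is $H_j\le C\ee(j+1)^{3/2}$.
Also $\PP(\mathcal Z_j)^{1/2}\le\PP^0(\mathcal Z_j)^{1/2}+H_j$.
By (\ref{eq:Hell}) and (\ref{eq:escape}),
\[
\left|\EE F(\tau_{j_0})-\EE^0F(\tau_{j_0})\right|\le C\sum_{j<j_0}H_j\left(\re^{-cj}+H_j\right)\le C\ee \;.
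\]
Up to time $j_0\ee$ the solution stays in any fixed neighbourhood of the initial point with probability $1-O(\ee)$.
So this bound also holds for the unmodified system.

Finally, $\tau(t)=\tau_{j_0}$ unless $x$ has a zero in $[j_0\ee,T]$.
Under $\PP^0$ this has probability $O(\ee)$, by (\ref{eq:escape}).
For the unmodified system, (\ref{eq:escape}) and the bound on $H_{j_0}$ show that
$X(j_0\ee)\ge a_1j_0\ee/2$ with probability $1-O(\ee)$.
From then until its next zero, the solution obeys the smooth equation of an escaping side.
By the Gronwall and Doob inequalities, it stays within any fixed distance of the corresponding orbit in (E)
during this period, with probability $1-O(\ee)$.
For a small fixed $s_*>0$, this rules out a first return in $[s_*,T]$.
It also ensures that $X$ has drift at least $a_1/2$ until time $s_*$ or the first return.
A return before $s_*$ therefore has probability at most $\re^{-a_1^2j_0/2}+O(\ee)=O(\ee)$.
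This completes the proof of the upper bounds. \hfill$\Box$

\section{The behaviour of the error}
\label{sec:BEH}

\subsection{Optimality at all times}

Consider
\[
dx=(1-2x)\left(-\sgn(x)\,dt+\sqrt\ee\,dW\right) , \qquad x(0)=0 \;.
\]
Here (S) holds with $\bar a_L=\bar a_R=1$, so $\PP(\bar\tau(t)>t/2)=\frac12$.
We show that $\PP(\tau(t)>t/2)\ge\frac12+c\sqrt{\ee t}$, which is the last claim of Theorem \ref{th:main}.

The process $\tilde x=-\frac12\log(1-2x)$ has the sign of $x$, and solves (\ref{eq:two}) with $a_L=1+\ee$ and $a_R=1-\ee$.
We use Williams' decomposition into positive and negative parts \cite[\S6.3]{KaSh91}.
By Tanaka's formula, Knight's theorem and Skorokhod's lemma, the local time term common to $\tilde x^+$ and $\tilde x^-$ equals
\[
\max_{u\le\tau(t)}\big(a_Ru+\sqrt\ee\,B'(u)\big)=\max_{u\le t-\tau(t)}\big(a_Lu+\sqrt\ee\,B(u)\big) \;,
\]
for independent Brownian motions $B$ and $B'$.
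If $\tau(t)\le t/2$, then the first maximum taken over $[0,t/2]$ is at least the second taken over $[0,t/2]$.
Let $Y_\nu=\max_{u\le1}(B(u)+\nu u)$, and define $Y_\nu'$ from $B'$ in the same way.
With $\nu=\sqrt{t/2\ee}$ and $\eta=\sqrt{\ee t/2}$, scaling gives
\[
\PP(\tau(t)>t/2)\ge\PP(Y'_{\nu-\eta}<Y_{\nu+\eta})\ge\tfrac12+\PP(Y_\nu<Y_\nu'<Y_{\nu+\eta}) \;.
\]
Consider the event that $\max_{[0,1/2]}B<1<B(1)$ and $\max_{[0,1]}B<2$, which has a fixed positive probability.
On this event $Y_\nu\in[\nu,\nu+2]$ and the maximum is attained after time $\frac12$, so $Y_{\nu+\eta}\ge Y_\nu+\eta/2$.
Let $\varphi$ be the standard Gaussian density. By Mills' inequality, the density of $Y_\nu'$ at $y\ge\nu$ is
\[
2\varphi(y-\nu)-2\nu\re^{2\nu y}\int_{y+\nu}^\infty\varphi(u)\,du\ge\frac{2y}{y+\nu}\,\varphi(y-\nu)\ge\varphi(y-\nu) \;.
\]
As $\eta$ is bounded, $\PP(Y_\nu<Y_\nu'<Y_{\nu+\eta})\ge c\eta$ uniformly in $\nu$, as required.

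\subsection{Two further examples}

Restricting to additive noise does not improve the rate once $t/\ee$ is large.
Take $dx=(-\sgn x+\frac12|\tanh x|)\,dt+\sqrt\ee\,dW$, and drive $\bar x$ by the same noise.
Then $x\ge\bar x$, and
\[
0\le2(\tau-\bar\tau)=\tfrac12\int_0^t|\tanh x|\,ds-(x(t)-\bar x(t)) \;.
\]
By Lemma \ref{le:fast} the integral is $O(\ee t)$ and $x-\bar x=O(\ee^2)$.
Since the drift is bounded, $\PP(|x(s)|\ge\ee)\ge c$ for $s\ge\ee$.
Hence for $n\ge n_0$ we have $\EE(\tau-\bar\tau)\ge c\delta^2$ and $\tau-\bar\tau=O(\delta^2)$.
Both $\tau-t/2$ and $\bar\tau-t/2$ are $O(\delta)$.
If $F(\tau)$ is $(\tau-t/2)/\delta$ truncated at $\pm K$, the Cauchy--Schwarz and Chebyshev inequalities give
$\EE F(\tau)-\EE F(\bar\tau)\ge c\delta-C\delta/K$.
Fixing $K$ large shows that the error is at least $c\sqrt{\ee t}$.

Tangencies cannot simply be admitted in (E).
For $dx=y\,dt+\sqrt\ee\,dW$ and $dy=dt$, started at the origin, we have $a_L=a_R=0$.
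Then $p$ is the arc-sine density, whereas $\tau(t)\to t$ as $\ee\to0$.

\section{An application to the transitional PDF of sliding motion}
\label{sec:SLIDE}

We now assume (S) and, as in \cite{SiKu14}, that $D$ is constant.
If $(\alpha,\beta)$ is the first column of $DD^\sT$, the coordinates of \S\ref{sub:COORD} are
$x/\sqrt\alpha$ and $\by-\beta x/\alpha$.
We use these coordinates, so that $\sigma$ is constant and $\phi_1$ and $\psi_1$ vanish.
In particular, correlation between the normal and tangential noise is removed by a shear.

\subsection{Asymptotics at a fixed time}

Fix $t>0$, and suppose the $\by$-block of $\Theta(t)$ is invertible. The matrix $D$ may be singular.
We apply Theorem \ref{th:long} with $P=[\,0\,|\,I\,]$.
Removing $\mathcal D$ and the shift $x\bw$ from (\ref{eq:Q}) costs $O(\ee/\delta)$, so
\[
\TV{\Law(x(t),\by(t))-\mu(x)g(\by)}\le C_t\sqrt\ee \;.
\]
Undoing the shear in the argument of $g$ costs the same order.
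The product $\mu g$ is the exponential-Gaussian approximation derived formally in \cite[\S4.2]{SiKu14}.

\subsection{A formula valid at all times}

Suppose now that $D$ is invertible. Then so is $MM^\sT$, and $\Theta(t)\ge ctI$ on $(0,T]$.
Take $P=I$, and let $g(\by|\tau)$ be the conditional density of $\by$ given $\tau$ under the Gaussian $g$.
Let $\bar\mu$ be (\ref{eq:mu}) with parameters $\bar a_J$. With $f$ given by (\ref{eq:f}), let
\[
\bar f(x,\tau)=\ee^{-2}f(x/\ee,\tau/\ee;t/\ee;\bar a_L,\bar a_R) \;,
\]
which is the PDF of $(\bar x(t),\bar\tau(t))$.

\begin{theorem}
\label{th:joint}
For all sufficiently small $\ee$ and all $0<t\le T$,
\begin{equation}
\TV{\Law\big(x(t),\tau(t),\by(t)\big)-\frac{\mu(x)}{\bar\mu(x)}\,\bar f(x,\tau)\,g(\by|\tau)}\le C\sqrt{\ee t} \;.
\label{eq:joint}
\end{equation}
\end{theorem}

\begin{proof}
Write $\bar q=\bar f\,g(\by|\tau)$ and $\hat q=(\mu/\bar\mu)\bar q$.
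We first prove the bound $C\delta_*$ for $n\ge n_0$.

Let $\bar Q_1(x,\tau)$ be (\ref{eq:Q}) for the one-dimensional process $\bar x$.
By scaling, $\TV{\bar f-\bar Q_1}$ depends only on $n$ and the $\bar a_J$.
Letting $\ee\to0$ in Theorem \ref{th:long} with these held fixed shows that it is at most $C\re^{-cn}$.
Hence $\bar Q=\bar Q_1\,g(\by|\tau)$ satisfies $\TV{\bar q-\bar Q}\le C\re^{-cn}$.

This bound survives multiplication by $\mu/\bar\mu$.
On $|x|\le c_1t$ the ratio is at most $C\re^{Cc_1n}$, and we choose $c_1$ small.
For $|x|>c_1t$ it suffices to show that the $x$-marginals of $|\bar Q|$ and $\bar q$ are at most $Cn\bar\mu$,
since $\mu$ gives this region exponentially small mass.
For $\bar Q$ this is immediate from (\ref{eq:Q}).
For $\bar q$, in (\ref{eq:f}) with $t=n$ one factor $h$ has time argument at least $n/2$ and so is bounded.
The other satisfies $\int_0^\infty h(s;b,a)\,db\le C(1+s^{-1/2})$. Integration over $\tau$ gives the claim.

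Next, $g(\by|\tau)$ is constant in the direction
\[
\bar r=-\frac{\Theta(t)e_1}{(\bar a_L+\bar a_R)\,\Theta_{11}(t)} \;.
\]
Thus $\bar Q$ is $Q_I$ with $(a_J,r)$ replaced by $(\bar a_J,\bar r)$, and with the same $g$.
Since $MM^\sT e_1=r_1r$ and $r_1=-1/(a_L+a_R)$, we have $\bar r=r(\bz_S(t))+O(t)$.
As in \S\ref{sub:MATCH}, it follows that $\TV{(\mu/\bar\mu)\bar Q-Q_I}\le C\ee t/\delta=C\delta$.
Theorem \ref{th:long} now gives the bound $C\delta_*$.

Let $q^0=f^0(x,\tau)g^0(\by|\tau)$ be the joint PDF when both drifts are frozen at the initial point.
In view of Lemma \ref{le:match}, two facts remain to be shown for each of the true law and $\hat q$.
It must be within $C\delta$ of $q^0$ for $n\le n_0$.
In the variables $(x,\tau,\by-\by_0)/\ee$, it must also be regular with leading term $q^0$.
For the true law, the noise in $\by$ is constant and has full rank.
The proof of Lemma \ref{le:short} therefore applies with $\gamma$ the vector of changes in the drifts of $x$ and $\by$,
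multiplied by a right inverse of the noise matrix.

For $\hat q$ we treat the three factors in turn. Note that $t$ is small in both ranges.
Lemma \ref{le:short} covers $\bar f$.
The Gaussian $g^0(\by|\tau)$ has covariance of order $\delta^2$.
By the expansions of $\bz_S$ and $\Theta/t$ at $t=0$, the mean of $g(\by|\tau)$ differs from that of $g^0$ by
$t^2m_1(\tau/t)+O(t^3)$, and its covariance differs by $\delta^2(t\Sigma_1+O(t^2))$.
Here $m_1$ is a fixed affine function and $\Sigma_1$ is a fixed matrix.
A non-degenerate Gaussian density depends smoothly in $L^1$ on its parameters, and $t^2/\delta=n\delta=\ee n^{3/2}$.
So, uniformly in $\tau\in[0,t]$, $g(\by|\tau)$ is regular with leading term $g^0$, and is within $C\delta$ of $g^0$ for $n\le n_0$.
The two facts follow for the product $\bar q$.

Finally, by (\ref{eq:abarTaylor}),
\[
\mu/\bar\mu=1+t\,w(x/\ee)+O\big(t^2\re^{a_0|x|/\ee}\big) \;, \qquad |w(X)|\le C(1+|X|) \;,
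\]
for a fixed function $w$. By Lemma \ref{le:fast}, $\hat q=\bar q+tw\bar q+O(t^2)$ in $L^1$.
For $n\le n_0$ this is $\bar q+O(\delta)$.
For $n\ge n_0$ and $\ee\le n^{-3}$, (\ref{eq:Hell}) and the bounds above give
$\TV{tw(\bar q-q^0)}\le C\ee^2n^{5/2}$. Hence $\hat q$ is regular.
\end{proof}

\section{Discussion}
\label{sec:CONC}

The density of Simpson and Kuske was derived for a one-dimensional equation with two drift values.
Theorem \ref{th:main} shows that it describes a general Filippov system with transverse noise, with optimal error $\sqrt{\ee t}$.
During sliding, the dimension, the nonlinearity and the structure of the noise enter only through the two numbers
$\tau_S(t)$ and $\Theta_{11}(t)$, which are found by solving ordinary differential equations.

The paper \cite{SiKu14} ends by asking for an accurate short-time expression for the full transitional PDF,
and for a treatment of correlated noise.
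For invertible $D$, integrating (\ref{eq:joint}) over $\tau$ provides both, and the result remains valid at times of order one.

Three questions are not settled here.
Our estimates are in total variation, and we have not proved pointwise bounds on the transitional PDF.
We have assumed that $D$ is smooth across the switching manifold.
Lastly, the results stop before a tangency, where escape from sliding takes place on different scales \cite{SiKu15}.

\appendix

\section{Proofs of Lemmas \ref{le:fast} and \ref{le:TV}}
\label{sec:LEMMAS}

\begin{proof}[Proof of Lemma \ref{le:fast}]
By scaling $x$ and $s$ we may take $\ee=1$.
Let $\kappa=a_0/2m$ and $Y=\sgn(x)(\re^{\kappa|x|}-1)/\kappa$, and define $Y'$ from $x'$ in the same way.
This function of $x$ has a locally Lipschitz derivative, so It\^o's formula applies:
\[
dY=\left\{\begin{array}{lc}(a_L-\frac\kappa2)(1-\kappa Y)\;,&Y<0\\[1mm]
-(a_R-\frac\kappa2)(1+\kappa Y)\;,&Y\ge0\end{array}\right\}ds+(1+\kappa|Y|)\,dW \;.
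\]
For fixed $a_J$, the drift jumps downward at $0$, and elsewhere has slope at most $-\kappa(a_0-\kappa/2)$.
The noise coefficient has Lipschitz constant $\kappa$.

The drift of $Y^{2m}$ is bounded above by a polynomial in $|Y|$ with leading term $-2m\kappa(a_0-m\kappa)Y^{2m}$.
Hence it is at most $C-cY^{2m}$.
Since $\re^{a_0|x|}=(1+\kappa|Y|)^{2m}$, this proves the first claim.

Replacing $a_J$ by $a_J'$ changes the drift at $Y'$ by at most $(1+\kappa|Y'|)e$.
So the drift of $(Y-Y')^m$ is at most
\[
-m\kappa\Big(a_0-\frac{m\kappa}2\Big)(Y-Y')^m+m|Y-Y'|^{m-1}(1+\kappa|Y'|)\,e \;.
\]
The Young and Cauchy--Schwarz inequalities, with the first claim, give
\[
\frac d{ds}\EE(Y-Y')^m\le-c\,\EE(Y-Y')^m+C\|e\|_{2m}^m \;.
\]
We integrate this, use $|x-x'|\le|Y-Y'|$, and reduce $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:TV}]
The argument is a finite-dimensional form of Sard's inequality on Wiener space \cite{UsZa00}.
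We may assume $\eta\le1$.
Projecting $R$ onto the unit ball preserves the hypotheses and alters $R$ with probability at most $\eta$.
So we may assume $|R|\le1$.

Let $\vartheta$ be a smooth probability density supported in the unit ball.
For $0<s\le1$, let $R_s(\xi,\omega)=\int R(\xi+sy,\omega)\vartheta(y)\,dy$.
Then $|R_s|\le1$ and $\|R_s-R\|_{2d}\le s\eta$. Also
\[
\nabla R_s=-\frac1s\int\big(R(\xi+sy,\omega)-R(\xi,\omega)\big)\nabla\vartheta(y)^\sT dy \;,
\]
so $\|\nabla R_s\|_{2d}\le C\eta$.
For each $\omega$, the smooth map $\xi\mapsto\xi+R_s$ is onto, by Brouwer's theorem.
Let $0\le F\le1$ be continuous, and let $\varphi$ be the density of $\xi$. The area formula gives
\[
\EE F(\xi,\omega)\le\EE\Big[F(\xi+R_s,\omega)\,\frac{\varphi(\xi+R_s)}{\varphi(\xi)}\,|\det(I+\nabla R_s)|\Big] \;.
\]
Therefore
\begin{align*}
\EE F(\xi,\omega)-\EE F(\xi+R_s,\omega)
&\le\EE\big[\re^{|\xi||R_s|}(1+|\nabla R_s|)^d-1\big] \\
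&\le C\,\EE\big[\re^{|\xi|}\big(|R_s|+|\nabla R_s|+|\nabla R_s|^d\big)\big]\le C\eta \;.
\end{align*}
We let $s\to0$, and then take the supremum over $F$.
\end{proof}

\section{Details of the response to a shift in the noise}
\label{sec:SHIFT}

Here we prove (\ref{eq:shift}) and pathwise uniqueness for the steered system.
Replacing $\xi$ by $\xi+\theta$ adds $\int G\theta\,ds$ to $\bV$ and leaves $x^*$ unchanged.
Let $k=(k_0,\bk)=\sqrt\ee\,G\theta$.
This function is supported on $[0,t_1]$, with $|k|\le C|\theta|/\sqrt n$ and $\int|k|\le C\delta|\theta|$.
We use primes for the shifted solution and for coefficients evaluated along it. Thus
\[
dx'=(\phi'-v'+k_0)\,ds+\sqrt\ee\,dW \;, \qquad
d\bz'=(\psi'+\sigma'\bk)\,ds+\sqrt\ee\,\sigma'd\bB \;.
\]

\medskip\noindent{\em A first bound.}
Let $|\Delta|=|\Delta x|+|\Delta\bz|$.
Let $\iota(s)$ be $1$ if $x$ and $x'$ lie on different sides of the manifold, and $0$ otherwise.
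The difference $\Delta x$ is absolutely continuous, and $v$ is non-decreasing in $x$. Hence
\begin{equation}
\frac d{ds}|\Delta x|+2a_0\iota+|\Delta v|\le C|\Delta|+|k_0| \;.
\label{eq:mono}
\end{equation}
We also have $|\Delta\phi|+|\Delta\psi|\le C(\iota+|\Delta|)$ and $|\Delta\sigma|\le C|\Delta|$.
In the equation for $\Delta\bz$ we bound $\int\iota$ by means of (\ref{eq:mono}).
The Burkholder--Davis--Gundy and Gronwall inequalities then give
\begin{equation}
\sup_{[0,t]}|\Delta|+\int_0^t\iota\,ds=O(\delta|\theta|) \;.
\label{eq:crude}
\end{equation}
With $\theta=0$, this argument applies to any two solutions with the same noise and the same $x^*(t_1)$.
They have the same $x^*$ because $\phi^*$ is non-increasing. This proves pathwise uniqueness.

\medskip\noindent{\em A better bound on $\Delta x$.}
As $n\ge n_0$, the term $k_0$ is small, and Lemma \ref{le:fast} applies to $x$ and $x'$ on $[0,t_2]$.
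Their parameters differ by at most $C|\Delta|+|k_0|$.
Thus $\Delta x(s)=O(\ee(\delta+n^{-1/2})|\theta|)$ on this interval.
Since $k_0=0$ after $t_1$, the lemma also gives $\Delta x(t_2)=O(\ee\delta_*|\theta|)$.
We integrate (\ref{eq:mono}) over $[t_2,t]$, and use $tn^{-1/2}=\delta$, to obtain
\begin{equation}
|\Delta x(t)|+\int_0^t\big(|\Delta x|+|\Delta v|\big)\,ds=O(\ee\delta_*|\theta|) \;.
\label{eq:fine}
\end{equation}
This contains the first part of (\ref{eq:shift}).

\medskip\noindent{\em The linearized equation.}
Write $X\simeq X'$ if $X-X'=O(\delta\delta_*|\theta|)$ uniformly in $s\le t$.
All integrals below are over $[0,s]$. By (\ref{eq:Gamma}),
\[
\Delta\bz(s)=\int\big(\Delta\Omega+\Delta\Gamma+\sigma'\bk+r'\Delta\phi+(r'-r)\phi\big)\,du
+\sqrt\ee\int\Delta\sigma\,d\bB \;.
\]
By (\ref{eq:sup}) and (\ref{eq:crude}), both solutions stay within $O(\delta)$ of the sliding orbit.
Also $|\Delta\Gamma|\le C|\Delta x|+C(|x|+\ee)|\Delta\bz|$.
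From (\ref{eq:crude}) and (\ref{eq:fine}) we therefore have
\[
\int\Delta\Omega\simeq\int A\Delta\bz \;, \qquad \int\Delta\Gamma\simeq0 \;, \qquad
\int\sigma'\bk\simeq\int\sigma_S\bk \;, \qquad \sqrt\ee\int\Delta\sigma\,d\bB\simeq0 \;.
\]
Next, $\int|\Delta\phi|=O(\delta|\theta|)$ and $\Delta\phi\,du=d\Delta x+(\Delta v-k_0)\,du$.
Integrating by parts and using (\ref{eq:fine}), we find
\[
\int r'\Delta\phi\simeq\int r_S\Delta\phi\simeq r_S\Delta x(s)-\int r_Sk_0 \;.
\]
For the remaining term let $\Psi=(\nabla r)_S\,\Delta\bz$, so that $r'-r=\Psi+O(\delta^2|\theta|)$.
The matrix $(\nabla r)_S$ is $C^1$ in time, and $\langle x,\Psi\rangle=0$. Hence
\[
\int\Psi\phi\,du=\Psi x(s)-\int x\,d\Psi+\int\Psi v\,du-\sqrt\ee\int\Psi\,dW \;.
\]
Here $\sup|\Psi|=O(\delta|\theta|)$, $\sup|x|=O(\delta)$ and $\int|v|\le C\ee$.
The drift of $\Psi$ is at most $C(\iota+|\Delta|+|k|)$, which has integral $O(\delta|\theta|)$.
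Its noise coefficient is at most $C\sqrt\ee\,|\Delta|$.
So each of the four terms is $O(\delta^2|\theta|)$, and $\int(r'-r)\phi\simeq0$.

Collecting terms, and recalling that $M=[\,-r_S\,|\,\sigma_S\,]$, we have
\[
\Delta\bz-r_S\Delta x\simeq\int(A\Delta\bz+Mk)\,du \;, \qquad
\sqrt\ee\,\Delta\bZ=\int\left(\sqrt\ee\,A\Delta\bZ+Mk\right)du \;.
\]
By (\ref{eq:fine}), $\int Ar_S\Delta x\simeq0$. Subtracting gives $\Delta\cE\simeq\int A\Delta\cE\,du$.
Gronwall's inequality now yields the second part of (\ref{eq:shift}).

\end{document}
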